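# All solutions of $q$-$P(A_1)$ near its critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the behaviour near the origin of every solution of the $q$-difference Painlevé equation $q$-$P(A_1)$, for $0<|q|<1$ and all parameter values. Apart from at most six one-parameter families, which we also describe, each solution is given by one convergent series or by its image under a Bäcklund transformation. The series covers power, oscillatory and logarithmic behaviour. We deduce the termination conjecture of Joshi and Roffelsen, and we prove that in the symmetric case the series tends to Jimbo's expansion for the sixth Painlevé equation as $q\to1$.

## 1. Introduction

In Sakai's classification [15], the equation $q$-$P(A_1)$ lies two steps above $q$-$P_{\rm VI}$, and much less is known about its solutions. Joshi and Roffelsen [10] constructed a two-parameter family of them near the critical points $0$ and $\infty$. The purpose of this paper is to describe all of them.

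The equation, due to Grammaticos and Ramani [6], is
$$
\begin{aligned}
\frac{(gf-t^2)(g\bar f-qt^2)}{(gf-1)(g\bar f-1)}&=\prod_{i=1}^4\frac{g-b_it}{g-b_{i+4}},\\
\frac{(g\bar f-qt^2)(\bar g\bar f-q^2t^2)}{(g\bar f-1)(\bar g\bar f-1)}&=\prod_{i=1}^4\frac{\bar f-qt/b_i}{\bar f-1/b_{i+4}}.
\end{aligned}\tag{1.1}
$$
Here a bar denotes the shift $t\mapsto qt$, the $b_i$ are nonzero, $B=b_1b_2b_3b_4$ and $q=B/(b_5b_6b_7b_8)$. Our only assumption is $|q|<1$.

The main result of [10], Theorem 4.1, concerns the series
$$
f^{0,+}=\sum_{m\ge1}\sum_{i\le m}F_{m,i}\,t^m\phi^i,\qquad g^{0,+}=\sum_{m\ge1}\sum_{i\le m}G_{m,i}\,t^m\phi^i,\qquad \bar\phi=\lambda\phi,\quad\lambda=\frac{\Lambda^2}{B},\tag{1.2}
$$
with $F_{1,1}=1$ and $G_{1,1}=\Lambda$. The coefficients are rational in $(\Lambda,\mathbf b)$. For $1<|\lambda|<|q|^{-1}$ this is the unique formal solution of that shape, and it converges when $t\phi$ and $1/\phi$ are small.

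Three problems were left open there: whether the inner sums stop at $i=-m$ (Conjecture 4.3), whether the expected logarithmic solutions exist, and whether the formal continuum limit can be justified. It also remained unknown what other behaviours occur. We prove the following.

* **Termination and convergence** (Section 4). The conjecture is true. The series extends to $|q|<|\lambda|<|q|^{-1}$, and at $\lambda=1$ it becomes a convergent logarithmic series.
* **Completeness** (Theorem 6.1). Every solution on a spiral $q^{\mathbb Z}t_0$ is given by this series, is a Bäcklund image of such a solution, or lies in one of at most six one-parameter families. Neither the parameters nor the solution need be generic.
* **Continuum limit** (Theorem 7.1). For the symmetric equation the series converges on a sector independent of $q$, and its sum tends to a solution of $P_{\rm VI}$.

For $P_{\rm VI}$, the expansions go back to Jimbo [8] and were tabulated by Guzzetti [7]. For $q$-$P_{\rm VI}$, Mano [11] found the generic leading behaviour. Roffelsen [14] then obtained convergent expansions with terminating inner sums, for generic parameters and generic monodromy data, from a Riemann–Hilbert problem; see also [2]. The continuum limit in [14] is formal. Dreyfus and Heu [3] studied the confluence of $q$-$P_{\rm VI}$ and raised the question of limits of its meromorphic solutions. General convergence criteria for power and logarithmic series solutions of $q$-difference equations appear in [4, 5]. Roffelsen's thesis [13] continues [10] towards the connection problem; we have not been able to consult it and use nothing from it.

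We use no Lax pair. The leading order system, its invariant and its linearisation come from [10]. We compare (1.1) with that system by a wave operator, a device from scattering theory which Nelson [12] applied to linearisation problems. Completeness follows from an energy estimate that holds on the whole initial value space. For an earlier use of that space in $q$-Painlevé asymptotics, see [9].

Sections 2 and 3 set up the equation and its autonomous limit. Section 4 constructs the series and Section 5 the special families. Section 6 proves completeness, and Section 7 treats the continuum limit. A lemma on infinite compositions is proved in the appendix.

## 2. The equation and its initial value space

Choose $r,\kappa$ with $r^4=q$ and $\kappa^4=B$. Put $p=r^2$, $\tilde\kappa=\kappa/r$ and
$$
c_i=b_i/\kappa,\qquad \tilde c_i=\tilde\kappa/b_{i+4}\qquad(1\le i\le4),
$$
so that $\prod c_i=\prod\tilde c_i=1$. Fix $t_0\ne0$ and let
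$$
t_k=q^kt_0,\qquad \sigma_n=r^{2n-1}t_0,\qquad \tau_n=p^nt_0 .
$$
Then $\tau_n^2=\sigma_n\sigma_{n+1}$ and $\tau_{n-1}\tau_n=\sigma_n^2$. We introduce *inner* and *outer* variables by
$$
X_{2k}=\frac{\kappa f(t_k)}{t_k},\qquad X_{2k+1}=\frac{g(t_k)}{\kappa t_k},\qquad \tilde X_n=\frac1{\sigma_nX_n}.\tag{2.1}
$$
Define
$$
P_n(y)=\prod_{i=1}^4\bigl(1-c_i^{(-1)^n}y\bigr)=1-a_ny+ey^2-a_{n+1}y^3+y^4 .
$$
A tilde on any object means that $X$ and $c_i$ are replaced by $\tilde X$ and $\tilde c_i$. With $v_n=X_nX_{n+1}-1$, the two equations (1.1) become the odd and even cases of
$$
v_{n-1}v_n\,\tilde P_{n+1}(\sigma_nX_n)=P_n(X_n)\,(1-\tau_{n-1}^2X_{n-1}X_n)(1-\tau_n^2X_nX_{n+1}).\tag{2.2}
$$
Since $\tilde P_{n+1}(1/y)=y^{-4}\tilde P_n(y)$, this equation is invariant under exchanging inner and outer objects. The exchange is the Bäcklund transformation $\mathcal T_1:(f,g)\mapsto(t/f,t/g)$ of [10].

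Let $S_n\subset\mathbb C^3$ be the cubic surface $W_n=0$, where
$$
W_n(x,y,h)=x^2+y^2-hxy-a_{n+1}x-a_ny+h+e .
$$
Write
$$
x^*=hy+a_n-x,\qquad v=xy-1,\qquad w=x^*y-1 .
$$
Expanding gives
$$
\begin{gathered}
W_{n-1}(x,y,h)=W_n(y,x,h)=W_n(y,x^*,h),\\
y^2W_{n-1}(x,y,h)=P_n(y)-vw,\qquad v+w=hy^2+a_ny-2 .
\end{gathered}\tag{2.3}
$$
The projection of $S_n$ to the $(x,y)$-plane is an isomorphism off the conic $xy=1$. Over that conic, $S_n$ consists of the lines above the four inner base points of (2.2).

For $|\tau_n|<1$, glue $S_n\setminus\{\tau_n^2xy=1\}$ to $\tilde S_n\setminus\{\tau_n^2\tilde x\tilde y=1\}$ by $\sigma_nx\tilde x=\sigma_{n+1}y\tilde y=1$. The result $\mathcal X_n$ is Sakai's initial value space for the pair $(X_n,X_{n+1})$, that is, the blow-up of $\mathbb P^1\times\mathbb P^1$ at the eight base points with the two conics removed. If base points coincide, the $(-2)$-curves above them are contracted, which does not affect $f$ and $g$.

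A *solution* is a sequence of points of $\mathcal X_n$, defined for all large $n$, whose consecutive pairs lie in the closure of the graph of the birational map (2.2). Every orbit in Sakai's spaces gives such a sequence, including orbits that pass through confined singularities. In the inner chart we write the $n$th point as $\mathbf x_n=(X_n,X_{n+1},h_n)$.

## 3. The leading order autonomous system

### 3.1. Its solutions

At $t_0=0$, equation (2.2) reduces to the polynomial automorphism
$$
A_n(x,y,h)=(y,\;hy+a_n-x,\;h).
$$
It has Jacobian determinant $1$ and satisfies $W_n\circ A_n=W_{n-1}$. Put $U_n=A_n\cdots A_1$, $A=U_2$ and $S=S_0$. For $u=(x,y,h)$ we have $U_nu=(Z_n,Z_{n+1},h)$, where
$$
Z_{n+1}+Z_{n-1}=hZ_n+a_n,\qquad Z_0=x,\quad Z_1=y.\tag{3.1}
$$
If $h=z+1/z\ne\pm2$, then
$$
Z_n=\phi_+z^n+\phi_-z^{-n}+Z_n^{\rm eq},\qquad Z_n^{\rm eq}=\frac{2a_{n+1}+ha_n}{4-h^2}.\tag{3.2}
$$
The equation $W_0(u)=0$ becomes $(4-h^2)^2\phi_+\phi_-=\Delta(h)$, where
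$$
\Delta(h)=a_0^2+a_1^2+ha_0a_1+(h+e)(h^2-4)=\prod_{j=2}^4\Bigl(h+c_1c_j+\frac1{c_1c_j}\Bigr).\tag{3.3}
$$
The second equality is the factorisation of the resolvent cubic of $P_0$.

The variables of [10] are
$$
\Lambda=\kappa^2z,\qquad \lambda=z^2,\qquad \phi=\phi_+/\kappa,\qquad \mu=\phi_+\phi_-/\kappa^2 .
$$
Denote the corresponding point of $S$ by $u(\phi,\Lambda)$. Then
$$
Au(\phi,\Lambda)=u(\lambda\phi,\Lambda),\qquad u(\mu/\phi,B/\Lambda)=u(\phi,\Lambda).\tag{3.4}
$$

We set
$$
\ell(z+1/z)=\bigl|\log|z|\bigr|,\qquad L=-\log|p|,\qquad \mathcal D=\{h\in\mathbb C:\ell(h)<L\}.
$$
The region $\mathcal D$ is the interior of an ellipse. It contains $\pm2$ and corresponds to $|q|<|\lambda|<|q|^{-1}$. Finally, write $\langle u\rangle=1+|x|+|y|$.

### 3.2. The full equation as a perturbation

Write $\sigma=\sigma_n$ and $Q=\tilde P_{n+1}$, and put
$$
\begin{gathered}
m_-=1-p^{-1}\sigma^2xy,\qquad m_+=1-p\sigma^2x^*y,\\
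s=\frac{m_-m_+-Q(\sigma y)}{y\,\bigl(Q(\sigma y)+p\sigma^2wm_-\bigr)},\qquad\omega=1+ys .
\end{gathered}\tag{3.5}
$$
The factor $y$ in the denominator cancels, because
$$
\frac{m_-m_+-Q(\sigma y)}{y}=-\frac{\sigma^2x}{p}-p\sigma^2x^*+\sigma^4xx^*y+\frac{1-Q(\sigma y)}{y}.\tag{3.6}
$$

**Lemma 3.1.** *The map $S_{n-1}\dashrightarrow S_n$ defined by (2.2) is the restriction of*
$$
T_n(x,y,h)=\bigl(y,\;x^*+ws,\;h+s(x^*-x)+s^2v/\omega\bigr).\tag{3.7}
$$
*On the part of $\mathbb C^3$ where $h$ is bounded and $|\sigma|\langle u\rangle$ is sufficiently small, $T_n$ is holomorphic, $s=O(\sigma)$, and*
$$
T_n(u)=A_n\bigl(\exp(\vartheta V)u\bigr),\qquad V=\nabla y\times\nabla W_{n-1},\qquad \vartheta=\frac{\log(1+ys)}{y}=O(\sigma).\tag{3.8}
$$
*Here $\exp(\vartheta V)$ is the flow of $V$ for the time $\vartheta=\vartheta(\sigma,u)$.*

*Proof.* On $S_{n-1}$ we have $P_n(y)=vw$. Substituting $v_n=\omega w$ in (2.2) gives
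$$
\omega\,Q(\sigma y)=m_-(1-p\sigma^2-p\sigma^2\omega w),\tag{3.9}
$$
whose solution is (3.5). Hence $X_{n+1}=(1+\omega w)/y=x^*+ws$. By (2.3), the new value of $h$ satisfies $h_ny^2+a_ny-2=\omega w+v/\omega$, and this gives (3.7).

For $y\neq0$, use $(v,w,y)$ as coordinates on $\mathbb C^3$. The calculation above says that $A_n^{-1}T_n$ is the map $(v,w,y)\mapsto(v/\omega,\omega w,y)$. On the other hand,
$$
V=-v\,\partial_x+(x^*-x)\,\partial_h
$$
satisfies $Vy=0$, $Vv=-yv$ and $Vw=yw$. This proves (3.8) for $y\neq0$, and the case $y=0$ follows by continuity. Holomorphy and the bounds follow from (3.5) and (3.6). ∎

## 4. The series solution

**Theorem 4.1.** *There are functions $\mathsf F_m(u),\mathsf G_m(u)$ on $\mathbb C^2\times\mathcal D$, for $m\geq1$, with $\mathsf F_1=x/\kappa$ and $\mathsf G_1=\kappa y$, which have the following properties. Let $K\subset\mathcal D$ be compact.*

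1. *They are polynomials of degree at most $m$ in $(x,y)$, with coefficients holomorphic in $h$. For $h\in K$ they satisfy $|\mathsf F_m|+|\mathsf G_m|\le(C_K\langle u\rangle)^m$.*
2. *For each $u\in S$ with $h\in\mathcal D$, the series*
$$
f(t_k)=\sum_{m\ge1}\mathsf F_m(A^ku)\,t_k^m,\qquad g(t_k)=\sum_{m\ge1}\mathsf G_m(A^ku)\,t_k^m\tag{4.1}
$$
*converge for large $k$ and define a solution, with $h_{2k}\to h$. Distinct points $u$ give distinct solutions.*
3. *There is a $\delta_K>0$ such that any solution with $h_{2k}\in K$ and $|t_k|\langle\mathbf x_{2k}\rangle<\delta_K$ for a single $k$ is of the form (4.1).*

*Proof.* Write $t=t_0$ and define
$$
\mathcal G_n(t,\cdot)=U_n^{-1}T_nU_{n-1}.
$$
If $\mathbf x_n=U_nu_n$, the equation $\mathbf x_n=T_n\mathbf x_{n-1}$ becomes $u_n=\mathcal G_n(t,u_{n-1})$.

The map $U_{n-1}$ preserves volume, and it pulls $y$ and $W_{n-1}$ back to $Z_n$ and $W_0$. So (3.8) gives
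$$
\mathcal G_n(t,u)=\exp(\vartheta_nV_n)u,\qquad V_n=\nabla Z_n\times\nabla W_0,\qquad\vartheta_n=\vartheta(\sigma_n,U_{n-1}u).\tag{4.2}
$$
In particular, $\mathcal G_n$ preserves $W_0$.

Let $h$ range over a compact subset of $\mathcal D$. On a neighbourhood of this set, the characteristic roots of (3.1) have modulus less than some $R$ with $1<R<|p|^{-1}$. The function $Z_n$ is affine in $(x,y)$, and its coefficients are $O(R^n)$. By Cauchy's estimate, so are their derivatives in $h$. Thus
$$
|Z_n|+|\partial_hZ_n|\le CR^n\langle u\rangle,\qquad|\partial_xZ_n|+|\partial_yZ_n|\le CR^n.\tag{4.3}
$$
We also have $|\partial_xW_0|+|\partial_yW_0|\le C\langle u\rangle$ and $|\partial_hW_0|\le\langle u\rangle^2$. In the norm
$$
\|\xi\|_u=\frac{|\xi_x|+|\xi_y|}{\langle u\rangle}+|\xi_h|,
$$
it follows that $\|V_n(u)\|_u\le CR^n\langle u\rangle$.

Suppose that $|t|\langle u\rangle$ is small. Then
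$$
|\sigma_n|\langle U_{n-1}u\rangle\le C(|p|R)^n|t|\langle u\rangle
$$
is small for every $n$. So Lemma 3.1 applies, and $|\vartheta_n|\le C|p|^n|t|$. Integrating the flow gives
$$
\|\mathcal G_n(t,u)-u\|_u\le C(|p|R)^n|t|\langle u\rangle .
$$

The right side is summable in $n$. Lemma A.1 therefore provides the holomorphic map $\Psi(t,u)=\lim u_n$ and its inverse $\Phi(t,\cdot)$. Both preserve $W_0$. Define $\mathsf F_m$ and $\mathsf G_m$ as the coefficients of $t^m$ in $t\Phi^x/\kappa$ and $\kappa t\Phi^y$, where superscripts denote components. They do not depend on the compact set chosen, and part 1 is Lemma A.1(3).

Let $T^t=T_2T_1$ be the full time step at time $t$. Since $U_{n+2}=U_nA$, the definition of $\Psi$ gives the first of the identities
$$
\Psi(qt,T^tu)=A\Psi(t,u),\qquad \Phi(qt,Au)=T^t\Phi(t,u).\tag{4.4}
$$
The second follows from the first. Both hold for $h\in K$ and $|t|\langle u\rangle$ small.

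By (4.3), $|t_k|\langle A^ku\rangle\to0$ for each fixed $u$. Hence $\mathbf x_{2k}=\Phi(t_k,A^ku)$ is defined for large $k$, and it is a solution by (4.4). Its expansion is (4.1). We have $h_{2k}\to h$ by Lemma A.1(2), and $u$ is recovered as $A^{-k}\Psi(t_k,\mathbf x_{2k})$. This proves part 2.

For part 3, restart at time $t_k$. By Lemma A.1(1), the maps $T_n$ are holomorphic along the whole forward orbit of $\mathbf x_{2k}$, so this orbit is the given solution. Moreover $|t_l|\langle\mathbf x_{2l}\rangle\to0$, while $h_{2l}$ stays in a compact subset of $\mathcal D$. Put $u=A^{-k}\Psi(t_k,\mathbf x_{2k})$. Then (4.4) gives $\Psi(t_l,\mathbf x_{2l})=A^lu$, and so $\mathbf x_{2l}=\Phi(t_l,A^lu)$ for large $l$. ∎

### 4.1. Termination of the inner sums

In [10], the "minus" series $(f^{0,-},g^{0,-})$ is defined by substituting $(\mu/\phi,B/\Lambda)$ for $(\phi,\Lambda)$ in (1.2).

**Corollary 4.2.** *Conjecture 4.3 of [10] holds: $F_{m,i}=G_{m,i}=0$ for $i<-m$, and the plus and minus series coincide. If $|q|<|\lambda|<|q|^{-1}$ and $\lambda\ne1$, the coefficients are finite and (1.2) converges whenever $|t|(1+|\phi|+|\mu/\phi|)$ is small, locally uniformly in $\Lambda$.*

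*Proof.* By Theorem 4.1(1), $\mathsf F_m(u(\phi,\Lambda))$ and $\mathsf G_m(u(\phi,\Lambda))$ are Laurent polynomials in $\phi$ with exponents between $-m$ and $m$. For $m=1$, the coefficients of $\phi$ are $1$ and $\Lambda$. By (3.4) and (4.4), the resulting series solves (1.1) with $\bar\phi=\lambda\phi$.

For $1<|\lambda|<|q|^{-1}$, the uniqueness theorem quoted in Section 1 identifies this series with (1.2). By analytic continuation in $\Lambda$, the coefficients agree throughout the stated range. This gives convergence and termination there. The second identity in (3.4) gives the equality of the plus and minus series.

Termination and this equality are identities between rational functions of $(\Lambda,\mathbf b)$. They hold on an open set, and hence identically. ∎

### 4.2. Logarithmic solutions and solutions on open domains

**Corollary 4.3.** *For $u\in S$ with $h=\pm2$, the coefficients of $t^m$ in the convergent series (4.1) are polynomials of degree at most $2m$ in $\log_q(t/t_0)$.*

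*Proof.* For $h=\pm2$, the map $A$ is affine in $(x,y)$ with unipotent linear part. So $A^ku$ is a polynomial of degree at most $2$ in $k=\log_q(t_k/t_0)$. Now apply Theorem 4.1(1). ∎

These are the logarithmic series anticipated in Section 8 of [10].

**Remark 4.4.** Let $T=qT\subset\mathbb C^*$ be open. Let $u:T\to S$ be holomorphic, with $u(qt)=Au(t)$ and $h(t)\in\mathcal D$. By (4.3), $|t|\langle u(t)\rangle\to0$ uniformly on each $q$-invariant set whose closure in $\mathbb C^*$ lies in $T$. On such a set, $\sum\mathsf F_m(u(t))t^m$ and $\sum\mathsf G_m(u(t))t^m$ converge uniformly for small $t$ and solve (1.1). This gives the range $|q|<|\lambda(t)|<|q|^{-1}$, $\lambda(t)\neq1$, that was predicted in Remark 5.2 of [10].

## 5. Special $1$-parameter families of solutions

For $j=2,3,4$, let $\nu_j$ be whichever of $(c_1c_j)^{\pm2}$ has the smaller modulus. Note that $(c_1c_j)^2=b_1b_j/(b_kb_l)$, where $\{j,k,l\}=\{2,3,4\}$.

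Suppose that $|\nu_j|\le|q|$, and put $h^{(j)}=-c_1c_j-1/(c_1c_j)$. Then $h^{(j)}\notin\mathcal D$. By (3.3), the point
$$
u^{(j)}=(Z_0^{\rm eq},Z_1^{\rm eq},h^{(j)})
$$
lies on $S$, and it is fixed by $A$. We call a solution *special* if $\mathbf x_{2k}$ tends to such a point at a geometric rate.

**Proposition 5.1.** *Let $\nu=\nu_j$ satisfy $|\nu|\le|q|$. There is a holomorphic germ $\Xi:(\mathbb C^2,0)\to(S,u^{(j)})$ such that the special solutions tending to $u^{(j)}$ are exactly those given, for large $k$, by*
$$
\mathbf x_{2k}=\Xi(t_k,\psi_k),\qquad\psi_{k+1}=\nu\psi_k+\gamma t_k^m .
$$
*Here $\gamma$ is a constant, which is zero unless $\nu=q^m$ for an integer $m\ge1$.*

*Proof.* The map $(t,u)\mapsto(qt,T^tu)$ is holomorphic near its fixed point $(0,u^{(j)})\in\mathbb C^4$. Its eigenvalues there are $q,\nu,1,\nu^{-1}$.

We apply the strong stable manifold theorem [16], which also holds for holomorphic maps. It gives an invariant germ of a complex surface $\mathcal M$, tangent to the generalised eigenspace of $q$ and $\nu$. An orbit converges geometrically to the fixed point exactly when it eventually lies in $\mathcal M$. The invariant $W_0$ vanishes at the fixed point, so it vanishes on $\mathcal M$.

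The hyperplane $t=0$ contains only one contracting direction, so $dt\neq0$ on $\mathcal M$. The restricted map is a contraction, and the Poincaré–Dulac theorem [1] conjugates it holomorphically to a map containing only resonant terms. As $|\nu|\le|q|$, the only possible resonance is $\nu=q^m$. The function $t$ is already an eigenfunction with eigenvalue $q$, so it can be kept as a coordinate. The normal form is therefore $(t,\psi)\mapsto(qt,\nu\psi+\gamma t^m)$. ∎

Thus $f/t$ and $g/t$ are convergent power series in $t$ and $\psi$. In the nonresonant case $\psi_k=\nu^k\psi_0$, and these are among the families in Proposition 6.1 of [10]. In the resonant case $\psi$ is $t^m$ times an affine function of $\log_qt$.

## 6. Classification of all solutions

**Theorem 6.1.** *Let $0<|q|<1$, and let $\mathbf b$ and $t_0$ be otherwise arbitrary. Every solution is, for large $k$, of one of the following types:*

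* *(a) a series solution (4.1);*
* *(b) the $\mathcal T_1$-image of a series solution of the transformed equation;*
* *(c) a special solution, or the $\mathcal T_1$-image of a special solution of the transformed equation.*

*Type (c) is disjoint from (a) and (b). It consists of one family for each of the six numbers $\nu_j,\tilde\nu_j$ that has modulus at most $|q|$. If none of them does, then (a) and (b) give all solutions.*

Call the $n$th point of a solution *inner* if $|\tau_nX_nX_{n+1}|\le1$, and *outer* otherwise. The quantities $\tau_nX_nX_{n+1}$ and $\tau_n\tilde X_n\tilde X_{n+1}$ are reciprocal, so each point lies in the chart of its own type. Define its *energy* to be $\ell_n=\ell(h_n)$ if it is inner and $\ell_n=\ell(\tilde h_n)$ if it is outer.

The function $\ell$ is Hölder continuous of exponent $\frac12$ on bounded sets, and its gradient is $O(1/|h|)$ at infinity. Hence, for small $\eta$,
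$$
|h'-h|\le\eta(1+|h|)\quad\Longrightarrow\quad|\ell(h')-\ell(h)|\le C\eta^{1/2}.\tag{6.1}
$$

In the next two lemmas, $\sigma=\sigma_n$ is small and the constants depend only on $\mathbf b$. We write $(x,y,h)=\mathbf x_{n-1}$. By continuity, it suffices to prove the lemmas for generic pairs of points satisfying (2.2), with the bound $1$ in the definition of each type relaxed to $1+|\sigma|$.

**Lemma 6.2.** *If the points $n-1$ and $n$ are both inner, then $|X_n|\le C|\sigma|^{-1/2}$ and*
$$
|h_n-h|\le C|\sigma|^{1/2}(1+|h|),\qquad|X_{n+1}+X_{n-1}-hX_n-a_n|\le C(1+|h|).
$$
*In particular, $|\ell_n-\ell_{n-1}|\le C|\sigma|^{1/4}$.*

*Proof.* Both $v$ and $v_n$ are $O(1/\sigma)$, so the last two factors in (2.2) are $1+O(\sigma)$. Thus
$$
|P_n(y)|\le C|\sigma|^{-2}(1+|\sigma y|)^4,
$$
which forces $|y|\le C|\sigma|^{-1/2}$. It follows that $Q(\sigma y)$ is $1+O(|\sigma|^{1/2})$, and by (3.9) so is $\omega$. Hence $w=v_n/\omega=O(1/\sigma)$, and (2.3) gives $hy^2=O(1/\sigma)$.

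The numbers $x$ and $x^*$ have sum $hy+a_n$ and product $y^2-a_{n+1}y+h+e$. So $M=\max(|x|,|x^*|)$ satisfies
$$
M^2\le C\bigl(|h|\,|hy^2|+|y|^2+|h|+1\bigr)\le C(1+|h|)/|\sigma| .
$$
By (3.5) and (3.6), $|s|\le C(|\sigma|+|\sigma|^2M)$. Now (3.7) gives
$$
|h_n-h|\le C\bigl(|\sigma|+|\sigma|M+|\sigma|^2M^2\bigr),\qquad|X_{n+1}-x^*|=|ws|\le C(1+|\sigma|M).
$$
These imply the two stated inequalities. The last assertion follows from (6.1). ∎

**Lemma 6.3.** *If the point $n-1$ is inner and the point $n$ is outer, then*
$$
\ell_n\le\max\bigl(\ell_{n-1}-L,\;L/2\bigr)+C|\sigma|^{1/4}.
$$

*Proof.* Put $\tilde y=\tilde X_n=1/(\sigma y)$, $\tilde v=\tilde v_n$ and $\tilde w=\tilde P_n(\tilde y)/\tilde v$. Let
$$
\zeta=w/y^2,\qquad\tilde\zeta=\tilde w/\tilde y^2 .
$$
The hypotheses give $v,\tilde v=O(1/\sigma)$ and $|\sigma^2v\tilde v|\le1+O(\sigma)$. Substituting $1+v_n=1/(\tau_n^2(1+\tilde v))$ turns (2.2) into
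$$
\tilde\zeta=p\,\zeta\;\frac{1-\tau_{n-1}^2(1+v)}{1-\tau_n^2(1+\tilde v)}=p\,\zeta\,(1+O(\sigma)).\tag{6.2}
$$

Let $Y=\max(|y|,|\tilde y|)$, so that $Y^2\ge1/|\sigma|$. If $Y=|y|$, then
$$
|\zeta|=\frac{|P_n(y)|}{|vy^2|}\ge c|\sigma|Y^2 .
$$
If $Y=|\tilde y|$, the same bound holds for $\tilde\zeta$. By (6.2), it holds for both numbers in either case. Consequently
$$
|\zeta|,|\tilde\zeta|\ge c,\qquad|w|,|\tilde w|\ge c|\sigma|\,|y\tilde y|^2=c/|\sigma|.\tag{6.3}
$$

From (2.3),
$$
\frac{h-\zeta-\zeta^{-1}}{\zeta}=\frac{P_n(y)-y^4}{w^2}+\frac{2-a_ny}{w}.
$$
By (6.3), $|y|\le C|w|^{1/2}$, so the right side is $O(|w|^{-1/2})=O(|\sigma|^{1/2})$. The same argument applies to $\tilde h_n$ and $\tilde\zeta$. Since $|\zeta|\le C(1+|\zeta+\zeta^{-1}|)$, we obtain from (6.1) and (6.2) that
$$
\ell_{n-1}=\bigl|\log|\zeta|\bigr|+O(|\sigma|^{1/4}),\qquad\ell_n=\bigl|\log|\zeta|-L\bigr|+O(|\sigma|^{1/4}).
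$$

It remains to show that $\log|\zeta|\ge L/2-O(|\sigma|^{1/2})$. We may assume that $|\zeta|\le|p|^{-1}$. Then (6.3) shows that both $|y|^2$ and $|\tilde y|^2$ are at least $c/|\sigma|$. Hence
$$
\sigma^2v\tilde v\,\zeta\tilde\zeta=\frac{P_n(y)}{y^4}\,\frac{\tilde P_n(\tilde y)}{\tilde y^4}=1+O(|\sigma|^{1/2}).
$$
Together with (6.2) and the bound on $\sigma^2v\tilde v$, this gives $|p||\zeta|^2\ge1-O(|\sigma|^{1/2})$, as required. ∎

By the symmetry $\mathcal T_1$, both lemmas also hold with inner and outer exchanged.

*Proof of Theorem 6.1.* The errors $C|\sigma_n|^{1/4}$ in the two lemmas are summable. Choose $N$ so large that their sum over $n>N$ is at most $L/4$. If the type changes $J$ times between $N$ and $n$, induction gives
$$
\ell_n\le\max(\ell_N-JL,\;L/2)+L/4 .
$$
So if the type changes infinitely often, then $\ell_n\le3L/4$ for large $n$. If it changes finitely often, then $\ell_n$ converges. This leaves two cases.

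*Case 1: $\limsup\ell_n<L$.* By symmetry, we may assume that infinitely many points with even index $2k$ are inner. At these points, for large $k$, the value $h_{2k}$ lies in a fixed compact subset of $\mathcal D$, and $|xy|\le1/|t_k|$. The equation $W_0=0$ gives
$$
\max(|x|,|y|)^2\le|x^2+y^2|+|xy|\le C\bigl(|t_k|^{-1}+\langle\mathbf x_{2k}\rangle\bigr).
$$
Hence $|t_k|\langle\mathbf x_{2k}\rangle=O(|t_k|^{1/2})$ along these indices. Theorem 4.1(3) shows that the solution has type (a).

*Case 2: the type is eventually constant and $\lim\ell_n\ge L$.* By symmetry, we may assume that it is eventually inner. Lemma 6.2 gives
$$
h_n=h_\infty+O(|\sigma_n|^{1/2}),\qquad X_n=O(|\sigma_n|^{-1/2}).
$$
Write $h_\infty=z+1/z$ with $|z|\ge|p|^{-1}$. Put $D_n=X_n-Z_n^{\rm eq}$, with $Z_n^{\rm eq}$ evaluated at $h_\infty$. By Lemma 6.2 again,
$$
\eta_n:=D_{n+1}-h_\infty D_n+D_{n-1}=O(1).
$$
The sequence $E_n=D_{n+1}-D_n/z$ satisfies $E_n=zE_{n-1}+\eta_n$. It is also $O(|p|^{-n/2})$, and hence $o(|z|^n)$. Therefore
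$$
E_n=-\sum_{i>n}z^{n-i}\eta_i.\tag{6.4}
$$
So $E_n$ is bounded. Since $|z|>1$, it follows that $D_n$ and $X_n$ are bounded.

Lemma 3.1 now improves the estimate on $\eta_n$ to $O(|\sigma_n|^{1/2})$. By (6.4), the same estimate holds for $E_n$. It then holds for $D_n$, because $|z|^{-1}<|p|^{1/2}$. Thus $\mathbf x_{2k}$ tends geometrically to $(Z_0^{\rm eq},Z_1^{\rm eq},h_\infty)$.

This limit lies on $S$, so $\Delta(h_\infty)=0$. By (3.3), $z^{-2}=\nu_j$ for some $j$, and $|\nu_j|\le|q|$. The solution is special.

Finally, a special solution has $X_n$ bounded and $\lim h_{2k}\notin\mathcal D$. In type (a), $\lim h_{2k}\in\mathcal D$. In type (b), $\sigma_n\tilde X_n\to0$, so $X_n\to\infty$. Together with the symmetry $\mathcal T_1$, this proves that (c) is disjoint from (a) and (b). The count of families follows from Proposition 5.1. ∎

## 7. Continuum limit of the series solution

We take the symmetric parameters of [10, §7.1]. Let $r=\kappa=e^{-\varepsilon/2}$ with $\varepsilon>0$, so that $p=e^{-\varepsilon}$. For fixed $\alpha_1,\dots,\alpha_4\in\mathbb C$, let
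$$
\{c_i\}=\{-p^{\pm\alpha_1},p^{\pm\alpha_2}\},\qquad\{\tilde c_i\}=\{-p^{\pm\alpha_3},p^{\pm\alpha_4}\}.
$$
Then $P_n=P$, $\tilde P_n=\tilde P$, $a_n=a$ and $W_n=W$ do not depend on $n$. As $\varepsilon\to0$,
$$
\hat a:=\frac a{\varepsilon^2}\to\alpha_2^2-\alpha_1^2,\qquad\hat e:=\frac{e+2}{\varepsilon^2}\to-2(\alpha_1^2+\alpha_2^2).
$$
With $X_n=X(\sigma_n)$, equation (2.2) is the symmetric $q$-$P(A_1)$ equation
$$
\mathcal E_P[X]=\mathcal E_{\tilde P}[tX],\qquad\mathcal E_P[X]=\frac{(X(t/p)X(t)-1)(X(t)X(pt)-1)}{P(X(t))}.\tag{7.1}
$$

Let a prime denote $t\,d/dt$. Taylor expansion gives $\mathcal E_P[X]=1+\varepsilon^2X\mathcal L_{\alpha_1,\alpha_2}[X]+O(\varepsilon^4)$, where
$$
\mathcal L_{\alpha,\beta}[X]=\frac{X''}{X^2-1}-\frac{XX'^2}{(X^2-1)^2}-\frac{\alpha^2}{(X+1)^2}+\frac{\beta^2}{(X-1)^2}.
$$
So the formal limit of (7.1) is
$$
\mathcal L_{\alpha_1,\alpha_2}[X]=t\,\mathcal L_{\alpha_3,\alpha_4}[tX].\tag{7.2}
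$$
Written for the function $tX$, this is the form of $P_{\rm VI}$ obtained in [6] and used in [10, §7.1].

We consider two kinds of leading term. For $\rho\neq0$ with $|\operatorname{Re}\rho|<1$, and for $\phi_0\ne0$, let
$$
h=p^\rho+p^{-\rho},\qquad Z^\varepsilon(t)=\phi_0t^\rho+\frac a{2-h}+\frac{\Delta(h)}{(4-h^2)^2}\,\phi_0^{-1}t^{-\rho}.\tag{7.3}
$$
For $\alpha_1^2\ne\alpha_2^2$ and any constant $\chi$, let $\rho=0$ and
$$
h=2,\qquad Z^\varepsilon(t)=\frac{\hat a}2(\log t+\chi)^2+\frac{\hat e}{2\hat a}-\frac{\hat a\varepsilon^2}8.\tag{7.4}
$$
In both cases, $u^\varepsilon(t)=(Z^\varepsilon(t),Z^\varepsilon(pt),h)$ lies on $S$ and satisfies $u^\varepsilon(pt)=A_1u^\varepsilon(t)$. The respective limits of $Z^\varepsilon$ are
$$
\begin{aligned}
Z^0&=\phi_0t^\rho+\frac{\alpha_1^2-\alpha_2^2}{\rho^2}+\frac{\prod_{\pm,\pm}(\rho\pm\alpha_1\pm\alpha_2)}{4\rho^4}\,\phi_0^{-1}t^{-\rho},\\
Z^0&=\frac{\alpha_2^2-\alpha_1^2}2(\log t+\chi)^2+\frac{\alpha_1^2+\alpha_2^2}{\alpha_1^2-\alpha_2^2}.
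\end{aligned}
$$
Define
$$
tX^\varepsilon(t)=\sum_{m\ge1}\mathsf F_m(u^\varepsilon(t))\,(rt)^m.\tag{7.5}
$$
In case (7.3), this is a series in the monomials $t^{m+i\rho}$ with $|i|\le m$. For $-1<\operatorname{Re}\rho<0$, Corollary 4.2 identifies it with the series whose limit was computed heuristically in [10].

**Theorem 7.1.** *For each $\theta_*>0$ there are $t_*,\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, the series (7.5) converges on the sector $0<|t|<t_*$, $|\arg t|<\theta_*$ and solves (7.1). As $\varepsilon\to0$, each of its coefficients has a limit, and $X^\varepsilon$ tends locally uniformly to the sum $X^0$ of the limiting series. The function $X^0$ solves (7.2), and*
$$
tX^0=tZ^0+O(|t|^{2-2|\operatorname{Re}\rho|})\quad\text{in case (7.3)},\qquad tX^0=tZ^0+O(|t|^2|\log t|^4)\quad\text{in case (7.4)}.
$$

*Proof.* Since the half-steps all have the same form, the argument for (4.4) also gives $\Phi(pt,A_1u)=T_1\Phi(t,u)$. Therefore $X^\varepsilon(t)=\Phi^x(rt,u^\varepsilon(t))$ solves (7.1) for small $t$. We now make the construction of $\Phi$ uniform in $\varepsilon$.

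Use the coordinates $\hat u=(x,d,H)$ defined by
$$
y=x-\varepsilon d,\qquad h=2+\varepsilon^2H,
$$
with the weight $\langle\hat u\rangle=1+|x|+|d|$. Let $H$ range over a compact subset of $\{\varrho^2:|\operatorname{Re}\varrho|<1\}$. In these coordinates,
$$
\begin{gathered}
W=\varepsilon^2\hat W,\qquad\hat W=d^2-H(xy-1)-\hat a(x+y)+\hat e,\\
A_1(x,d)=\bigl(x-\varepsilon d,\;d-\varepsilon(Hy+\hat a)\bigr).
\end{gathered}
$$

*Growth.* The linear part of $A_1$ is $I+\varepsilon N+O(\varepsilon^2)$, where $N$ has eigenvalues $\pm\sqrt H$. Choose $0<\theta<1$ and $J>0$ such that $\|e^{JN}\|\le\frac12e^{\theta J}$ on a neighbourhood of the compact set. For $n\varepsilon$ bounded, the $n$th power of the linear part is $e^{n\varepsilon N}+O(\varepsilon)$. By submultiplicativity, its norm is at most $Ce^{\theta\varepsilon n}$ for all $n$ and all small $\varepsilon$.

Summing the inhomogeneous terms gives $\langle U_n\hat u\rangle\le Ce^{\theta\varepsilon n}\langle\hat u\rangle$. It also gives (4.3) in the new coordinates, with $R=e^{\theta\varepsilon}$ and with $C$ independent of $\varepsilon$.

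*Size of the perturbation.* The numerator in (3.5) equals
$$
-\sigma^2y\,\bigl[e^\varepsilon x+e^{-\varepsilon}x^*-2y\bigr]+\sigma^4y^2\,\bigl[xx^*-y^2\bigr]+\bigl[(1-\sigma^2y^2)^2-\tilde P(\sigma y)\bigr].
$$
We have $x=y+\varepsilon d$ and $x^*=y-\varepsilon d+\varepsilon^2(Hy+\hat a)$. So each bracket is $\varepsilon^2$ times a polynomial whose coefficients converge as $\varepsilon\to0$. The first two have degrees at most $1$ and $2$ in $(x,d)$. The third is a polynomial in $\sigma y$ without constant term.

Hence $\vartheta=\varepsilon^2\sigma\hat\vartheta$, where $\hat\vartheta$ is holomorphic and uniformly bounded when $|\sigma|\langle\hat u\rangle$ is small, and converges as $\varepsilon\to0$.

*Summation.* The change of coordinates has Jacobian $-\varepsilon^3$. Thus
$$
V_n=-\varepsilon^{-1}\hat\nabla Z_n\times\hat\nabla\hat W,
$$
where $\hat\nabla$ is the gradient in $(x,d,H)$. From (4.2) we obtain, as before,
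$$
\|\mathcal G_n(t,\hat u)-\hat u\|_{\hat u}\le C\varepsilon e^{-(1-\theta)\varepsilon n}|t|\langle\hat u\rangle .
$$
The sum over $n$ is bounded independently of $\varepsilon$. By Lemma A.1, the maps $\Psi=\Psi^\varepsilon$ and $\Phi=\Phi^\varepsilon$ therefore exist on a domain independent of $\varepsilon$, with uniform bounds.

*Passage to the limit.* On a bounded interval of $n\varepsilon$, the recursion has the form
$$
\hat u_n=\hat u_{n-1}+\varepsilon\,\mathcal V(n\varepsilon,t,\hat u_{n-1})+o(\varepsilon),
$$
locally uniformly. Here $\mathcal V$ is continuous, and holomorphic in $(t,\hat u)$. It is obtained by replacing $\hat\vartheta$, $\hat W$ and $U_n$ by their limits. This is a convergent Euler scheme.

The steps with $n\varepsilon>J'$ contribute $O(e^{-(1-\theta)J'})$, uniformly in $\varepsilon$. So $\Psi^\varepsilon$ converges locally uniformly. The same is true of $\Phi^\varepsilon$, because it is the fixed point of a contraction with constant $\frac12$. Its Taylor coefficients in $t$ converge as well.

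In the new coordinates, $u^\varepsilon(t)$ tends to $(Z^0,Z^{0\prime},\rho^2)$. On the sector its weight is uniformly $O(|t|^{-|\operatorname{Re}\rho|})$ in case (7.3), and $O(|\log t|^2)$ in case (7.4). This proves the convergence statements. The error terms follow from Lemma A.1(2).

The functions $X^\varepsilon$ are holomorphic, so their derivatives also converge. By its leading behaviour, $X^0$ is not constant and $tX^0\to0$. Away from the isolated points where $X^0\in\{0,\pm1,\pm1/t\}$, we may therefore divide (7.1) by $\varepsilon^2$ and pass to the limit. This gives (7.2). ∎

In case (7.3), the limiting behaviour is the one identified with Jimbo's expansion [8] in [10, §7.1].

## 8. Concluding remarks

The transformation $(f,g)(t)\mapsto(1/g(1/t),1/f(1/t))$ preserves (1.1) [10, Appendix C]. Hence Theorem 6.1 also describes every solution near $t=\infty$. Equation (2.2) is invariant under $n\mapsto-n$, $p\mapsto1/p$, so the case $|q|>1$ is covered as well.

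We have not treated $|q|=1$, where the sums used in Section 4 no longer converge absolutely. Nor have we computed the connection formulae between the two critical points.

## Appendix A. Infinite compositions

We use the weight $\langle u\rangle$ and the norm $\|\cdot\|_u$ from Sections 3 and 4. For $\mathcal O\subset\mathbb C$, put
$$
\Omega(\mathcal O,\delta)=\{(t,u):h\in\mathcal O,\ |t|\langle u\rangle<\delta\}.
$$

**Lemma A.1.** *Let $\mathcal O'\Subset\mathcal O\subset\mathbb C$ be open sets. Let $\mathcal G_n:\Omega(\mathcal O,\delta_0)\to\mathbb C^3$ be holomorphic maps with*
$$
\|\mathcal G_n(t,u)-u\|_u\le\gamma_n|t|\langle u\rangle,\qquad\sum_{n\ge1}\gamma_n\le\Gamma .
$$
*There are $\delta,C>0$, depending only on $\mathcal O,\mathcal O',\delta_0$ and $\Gamma$, such that the following hold on $\Omega(\mathcal O',\delta)$.*

1. *The iterates $u_0=u$, $u_n=\mathcal G_n(t,u_{n-1})$ are defined, and $\|u_n-u_{n-1}\|_u\le C\gamma_n|t|\langle u\rangle$. They converge to a holomorphic map $\Psi(t,u)$.*
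2. *The map $\Psi(t,\cdot)$ has a two-sided inverse $\Phi(t,\cdot)$, holomorphic in $(t,u)$, with $\|\Phi(t,u)-u\|_u\le C|t|\langle u\rangle$.*
3. *The coefficients of $t^m$ in $\Phi^x$ and $\Phi^y$ are polynomials of degree at most $m+1$ in $(x,y)$. They are holomorphic in $h$ and bounded by $(C\langle u\rangle)^{m+1}$.*

*Proof.* Choose $\beta\le1/10$ such that the $10\beta$-neighbourhood of $\mathcal O'$ lies in $\mathcal O$. If $\|u'-u\|_u\le\frac12$, then the weights at $u$ and $u'$ agree within a factor $2$, and so do the two norms.

As long as $\|u_{n-1}-u\|_u\le\beta$, the next increment is therefore at most $4\gamma_n|t|\langle u\rangle$. If $\delta$ is small, the increments sum to less than $\beta$. By induction this proves part 1, and in fact for all $h$ within $5\beta$ of $\mathcal O'$.

Now fix $u$ with $h$ within $\beta$ of $\mathcal O'$. On the ball $\|u'-u\|_u<3\beta$, the map $\Psi(t,u')-u'$ is $O(|t|\langle u\rangle)$. After decreasing $\delta$, Cauchy's estimate makes it $\frac12$-Lipschitz on the closed ball of radius $2\beta$. The map
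$$
u'\mapsto u-(\Psi(t,u')-u')
$$
is then a contraction of that ball. Its fixed point $\Phi(t,u)$ satisfies $\Psi(t,\Phi(t,u))=u$ and the stated bound. It is holomorphic by the implicit function theorem. Uniqueness of the fixed point gives $\Phi(t,\Psi(t,u))=u$, after decreasing $\delta$ once more. This proves part 2.

For part 3, the Taylor coefficients at $t=0$ are holomorphic on $\mathbb C^2\times\mathcal O'$. On the circle $|t|=\delta/(2\langle u\rangle)$ we have $|\Phi^x|+|\Phi^y|\le C\langle u\rangle$. Cauchy's estimate gives the stated bound on the coefficients. Liouville's theorem in $(x,y)$ then gives the bound on their degree. ∎
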